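# Consistency of HOL with Ad-hoc Overloading by Back Substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Åman Pohjola and Gengelbach proved that higher-order logic (HOL) stays consistent under any sequence of declarations, type definitions and checked, possibly overloaded, constant specifications. We give a short, self-contained proof of their theorem. We arrange that every assignment of sets to ground symbols interprets the whole language, so that definitions become equations between entries of a table. Each theorem needs only finitely many of these equations, and finitely many can be solved by back substitution. The proof neither builds a model of the theory nor unfolds its definitions. It also shows that the termination check on overloading can be weakened to the absence of cycles among ground symbols.

## 1. Introduction

In Isabelle/HOL a constant may be declared, used in other definitions, and only later defined, separately at different type instances. A new definition can therefore change the meaning of earlier constants and types. Pitts's consistency proof for HOL [13], mechanised by Kumar et al. [7], does not cover this situation.

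### Previous proofs

After work by Wenzel [15] and Obua [12], Kunčar and Popescu [9] proved consistency when definitions do not overlap and their dependency relation terminates. They interpret fragments of the ground signature and build a model by well-founded recursion along the dependencies.

Åman Pohjola and Gengelbach [1] repaired two errors in that proof, added signature extensions and Arthan's constant specifications [2], and checked the result in HOL4. Theirs is the theorem we prove. Gengelbach, Åman Pohjola and Weber [5] reproved it by extending a model one update at a time, preserving the fragment that is independent of the update.

For equational constant definitions together with type definitions, there are three further routes.

* Kunčar and Popescu [10] gave a syntactic proof intended to be easier to follow than [9]. It unfolds definitions into a second logic, HOL with comprehension types, and relies on the consistency of that logic.
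* In [11] they proved conservativity over initial HOL by unfolding constants and relativising types.
* Gengelbach and Weber [6] proved conservativity through Henkin semantics and a completeness theorem.

The recent consistency proof of Benzmüller and Kirchner [3] concerns monomorphic HOL without these definitional mechanisms.

### What is new

Each of the proofs in [1, 5, 6, 9, 10, 11] constructs a model or a translation by well-founded recursion along the dependency relation. In the semantic proofs, terms have to be evaluated while the interpretation is still incomplete. This is the source of the fragments, of the induction showing that the interpretation is well typed, and of the proof that recursive calls follow dependencies. Two observations remove this construction.

1. **Every table is an interpretation.** We correct empty types and ill-typed values when an entry is read. Entries can then be overwritten independently, with no invariant to maintain.
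2. **Finitely many ground definitions suffice at a time.** These can be sorted by dependency and satisfied with one assignment each.

The argument then splits into two independent parts. Solving the equations involves no derivations, and soundness involves no dependency relation. We use no lemma from the earlier papers, and we do not assume the consistency or soundness of ordinary HOL.

The proof also gives a stronger theorem, which to my knowledge is new: acyclicity can replace termination. Section 5 shows that this covers theories with no standard model at all. Unlike [1], the present proof has not been machine-checked.

### Borrowed ideas

Interpreting only ground symbols is due to [9]. Carrying a type substitution through evaluation without applying it to variables is due to [1], whose values for abstraction and representation functions we also use. Substitution is treated in the style of Stoughton [14]. Passing to finitely many equations is the familiar idea behind compactness, and Lemma 1 uses a weight argument of the kind common in term rewriting.

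## 2. The logic and the theorem

This section restates the setting of [1], whose inference system is that of [7].

### Terms and rules

A type is a type variable $\alpha$ or an expression $k(\sigma_1,\dots,\sigma_n)$. The constructors include $\mathsf{bool}$, $\mathsf{ind}$ and $\to$. Terms are the well-typed expressions built from variables $x_\sigma$ and constant instances $c_\sigma$ by application and abstraction. In $c_\sigma$, the type $\sigma$ must be an instance of the declared type of $c$. Variables with the same name and different types are different.

A *substitution* $S$ consists of a type substitution $\delta$ and, for each variable $x_\sigma$, a term $Sx_\sigma$ of type $\delta\sigma$. It acts by

$$Sc_\sigma=c_{\delta\sigma},\qquad S(s\,t)=(Ss)(St),\qquad S(\lambda x_\sigma.\,t)=\lambda y_{\delta\sigma}.\,S't.$$

Here $S'$ is $S$ changed to send $x_\sigma$ to $y_{\delta\sigma}$. The variable $y_{\delta\sigma}$ is arbitrary, provided it is not free in $Sz$ for any free variable $z$ of $\lambda x_\sigma.\,t$. Term instantiation, type instantiation and renaming of bound variables are all special cases.

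A sequent $\Gamma\vdash p$ consists of finitely many Boolean terms over the current signature. The initial sequents are $\vdash t=t$, $\;p\vdash p$, $\;\vdash(\lambda x.\,t)\,x=t$, and $\vdash p$ for each axiom $p$. The rules, read up to renaming of bound variables, are as follows.

| Rule | Premises | Conclusion |
|---|---|---|
| TRANS | $\Gamma\vdash r=s$ and $\Delta\vdash s=t$ | $\Gamma\cup\Delta\vdash r=t$ |
| MK_COMB | $\Gamma\vdash f=g$ and $\Delta\vdash s=t$ | $\Gamma\cup\Delta\vdash f\,s=g\,t$ |
| EQ_MP | $\Gamma\vdash p=q$ and $\Delta\vdash p$ | $\Gamma\cup\Delta\vdash q$ |
| ANTISYM | $\Gamma\vdash p$ and $\Delta\vdash q$ | $(\Gamma\setminus\{q\})\cup(\Delta\setminus\{p\})\vdash p=q$ |
| ABS | $\Gamma\vdash s=t$, with $x$ not free in $\Gamma$ | $\Gamma\vdash(\lambda x.\,s)=(\lambda x.\,t)$ |
| INST | $\Gamma\vdash p$ | $S\Gamma\vdash Sp$ |

### Definitional contexts

A *definitional context* is the initial context described below, followed by finitely many updates of three kinds. The terms and derivations that an update requires belong to the context preceding it.

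**Declaration.** Add a new type constructor or a new constant, with no axiom.

**Type definition.** Take a closed term $P:\sigma\to\mathsf{bool}$ and a derivation of $\vdash P\,w$ for some term $w$. Add a new constructor $k$ and put $\tau=k(\alpha_1,\dots,\alpha_n)$, where the $\alpha_i$ are the type variables of $P$. Add two new constants $\mathsf{abs}:\sigma\to\tau$ and $\mathsf{rep}:\tau\to\sigma$, with the axioms

$$\mathsf{abs}(\mathsf{rep}\,a)=a,\qquad P\,r=(\mathsf{rep}(\mathsf{abs}\,r)=r).$$

We record the *definition* $\tau\equiv P$.

**Constant specification.** Take names $c_1,\dots,c_n$ and closed terms $t_i:\sigma_i$ such that every type variable of $t_i$ occurs in $\sigma_i$. Let $x_i$ be the variable, and $u_i$ the constant instance, with name $c_i$ and type $\sigma_i$. Take a derivation of

$$x_1=t_1,\ \dots,\ x_n=t_n\vdash p,$$

where $p$ has no free variables besides the $x_i$. Add the axiom $p[u_1/x_1,\dots,u_n/x_n]$ and record the *definitions* $u_i\equiv t_i$. There are two forms.

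* In a *fresh* specification, the names $c_i$ are new and distinct, and they receive the types $\sigma_i$.
* In an *overloading* specification, each $c_i$ was introduced by a declaration and is neither $=$ nor the choice operator $@$. Each $\sigma_i$ is an instance of the declared type of $c_i$. The resulting context must pass the checks (O) and (T) below.

The initial context, called `hol_ctxt` in [1], declares $\mathsf{bool}$, $\to$, $\mathsf{ind}$, equality, and $@:(\alpha\to\mathsf{bool})\to\alpha$. It makes the following definitions, in order, by fresh specifications:

$$\begin{aligned}
\top&\equiv((\lambda p.\,p)=(\lambda p.\,p)), & \wedge&\equiv\lambda p\,q.\,((\lambda f.\,f\,p\,q)=(\lambda f.\,f\,\top\,\top)),\\
\Rightarrow&\equiv\lambda p\,q.\,((p\wedge q)=p), & \forall&\equiv\lambda P.\,(P=\lambda x.\,\top),\\
\exists&\equiv\lambda P.\,\forall q.\,(\forall x.\,P\,x\Rightarrow q)\Rightarrow q, & \bot&\equiv\forall p.\,p,\\
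\neg&\equiv\lambda p.\,p\Rightarrow\bot.
\end{aligned}$$

It also defines disjunction, and defines $\mathsf{OneOne}$ and $\mathsf{Onto}$ by the usual formulas for injectivity and surjectivity. It has three further axioms:

$$(\lambda x.\,f\,x)=f,\qquad P\,x\Rightarrow P\,(@\,P),\qquad \exists f_{\mathsf{ind}\to\mathsf{ind}}.\ \mathsf{OneOne}\,f\wedge\neg\,\mathsf{Onto}\,f.$$

### The checks

A *symbol* is a type or constant instance that is ground, meaning that it contains no type variables. The letter $\theta$ always denotes a substitution of ground types for all type variables.

The *leaves* of a type are obtained by splitting it at $\to$ as far as possible and discarding $\mathsf{bool}$. For example, $(\alpha\to\mathsf{bool})\to k(\alpha\to\beta)$ has leaves $\alpha$ and $k(\alpha\to\beta)$. Let $\operatorname{dep}(t)$ consist of the constant instances in $t$ other than equality, together with the leaves of all type annotations in $t$. This is $t^\circ\cup t^\bullet$ in [1].

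The *dependency graph* of a context has the symbols as vertices. For every $\theta$, it has an edge $\theta u\rightsquigarrow\theta v$ whenever

* $u\equiv t$ is a definition and $v\in\operatorname{dep}(t)$, or
* $u$ is $\alpha\to\beta$ and $v$ is $\alpha$ or $\beta$.

In both cases every type variable of $v$ occurs in $u$. As in [1], the substitutions here are not restricted to constructors already declared. The checks are:

> **(O)** The left-hand sides of distinct definitions have no common instance.
>
> **(T)** The dependency graph has no infinite path.

The relation required to terminate in [1] contains all these edges and some others. Hence every definitional extension of `hol_ctxt` in the sense of [1] is a definitional context in our sense.

### The theorem

We make the same assumption as [1], in a classical metalanguage with choice.

> **(Z)** There is a universe $\mathcal U$ with a membership relation satisfying extensionality, pairing, union, power set, and separation for all predicates of the metalanguage. Some $N$ in $\mathcal U$ has infinitely many members.

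**Theorem 1** (Åman Pohjola and Gengelbach [1]). *Assume (Z). In every definitional context, $\vdash x_{\mathsf{bool}}=x_{\mathsf{bool}}$ is derivable and $\vdash x_{\mathsf{bool}}=y_{\mathsf{bool}}$ is not.*

A cycle yields an infinite path, so Theorem 1 follows from the next statement.

**Theorem 2.** *Theorem 1 remains true if the check (T) is replaced by*

> **(A)** *The dependency graph has no cycle.*

Fix a context $D$ as in Theorem 2.

## 3. The checks hold for the whole context

The checks are made only at overloading specifications, so we first deal with the updates after the last one.

**Lemma 1.** *$D$ satisfies (O) and (A). If its overloading specifications passed (T), then $D$ satisfies (T).*

*Proof.* Call a definition *late* if it comes after the last overloading specification. If there is no such specification, all definitions are late. The name defined by a late definition is new and has no other definition. This gives (O).

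Call an edge *late* if it comes from a late definition, and *early* otherwise. The early edges satisfy (A), respectively (T), by the last check. If there was no check, they satisfy both, since they only lead from function types to their components.

We give each constructor or constant name $h$ a weight $w(h)\in\mathbb N$ and put

$$|\alpha|=0,\qquad |k(\sigma_1,\dots,\sigma_n)|=w(k)+\max_i|\sigma_i|,\qquad |c_\sigma|=w(c)+|\sigma|,$$

with $\max\emptyset=0$. Names with no late definition have weight $0$. Go through the late definitions $u\equiv t$ in order, and give the name being defined a weight greater than $|v|$ for all $v\in\operatorname{dep}(t)$. This is possible because $t$ mentions only older names.

Consider an edge $\theta u\rightsquigarrow\theta v$. Let $h$ be the outermost name of $u$, and let $m$ be the maximum of $|\theta\alpha|$ over the type variables $\alpha$ of $u$. These include the type variables of $v$, so structural induction gives

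$$|\theta v|\le |v|+m,\qquad w(h)+m\le|\theta u|.$$

On an early edge $|v|=0$, so $|\theta v|\le|\theta u|$. On a late edge $|v|<w(h)$, so $|\theta v|<|\theta u|$. Thus a cycle would consist of early edges, and an infinite path would have a tail of early edges. ∎

## 4. The consistency proof

From now on, all types, terms and substitutions are over the signature of $D$. This includes everything used in earlier contexts, since signatures only grow. Denotations lie in $\mathcal U$. We identify a function between sets of $\mathcal U$ with its graph, which exists by separation.

### 4.1 Every table is an interpretation

Choose an element $\varepsilon(A)$ of each nonempty set $A$. For any $a$, put

$$a{\downarrow}A=\begin{cases}a&\text{if }a\in A,\\ \varepsilon(A)&\text{otherwise.}\end{cases}$$

A *table* is an arbitrary map $I$, in the metalanguage, from symbols to $\mathcal U$. It gives each ground type a nonempty set:

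* $[\![\mathsf{bool}]\!]=\{0,1\}$ and $[\![\mathsf{ind}]\!]=N$.
* $[\![\sigma\to\tau]\!]$ is the set of all functions from $[\![\sigma]\!]$ to $[\![\tau]\!]$.
* For any other type, $[\![\sigma]\!]$ is $I(\sigma)$ if that set is nonempty, and $\{0\}$ otherwise.

It also gives each ground constant instance an element of its type:

* Equality denotes equality.
* $@_{(\sigma\to\mathsf{bool})\to\sigma}$ sends $P$ to $\varepsilon(P^{-1}(1))$ if $P^{-1}(1)$ is nonempty, and to $\varepsilon([\![\sigma]\!])$ otherwise.
* An instance of any $\mathsf{abs}$ or $\mathsf{rep}$ constant, at a type $\sigma\to\tau$, sends $a\in[\![\sigma]\!]$ to $a{\downarrow}[\![\tau]\!]$.
* For any other constant, $[\![c_\sigma]\!]=I(c_\sigma){\downarrow}[\![\sigma]\!]$.

By the restrictions on updates, every type or constant that has a definition falls under the last clause of its list.

A *valuation* for $(I,\theta)$ is a map $\xi$ with $\xi(x_\sigma)\in[\![\theta\sigma]\!]$ for every variable $x_\sigma$. Valuations exist because these sets are nonempty. Leaving $I$ implicit, define

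$$\begin{aligned}
[\![x_\sigma]\!]_{\theta,\xi}&=\xi(x_\sigma), & [\![s\,t]\!]_{\theta,\xi}&=[\![s]\!]_{\theta,\xi}\big([\![t]\!]_{\theta,\xi}\big),\\
[\![c_\sigma]\!]_{\theta,\xi}&=[\![c_{\theta\sigma}]\!], & [\![\lambda x_\sigma.\,t]\!]_{\theta,\xi}&=\big(a\in[\![\theta\sigma]\!]\mapsto[\![t]\!]_{\theta,\xi[x_\sigma\mapsto a]}\big).
\end{aligned}$$

By induction on $t$, a term $t:\sigma$ has its value in $[\![\theta\sigma]\!]$. The same induction shows that the value depends only on the data these clauses read:

> **(L)** The value of $t$ depends on $\xi$ only at the free variables of $t$, and on $\theta$ only at the type variables of $t$. It depends on $I$ only at the instances $c_{\theta\sigma}$ for $c_\sigma$ in $t$ other than equality, and at the leaves of $\theta\sigma$ for annotations $\sigma$ in $t$.

For closed $t$ we write the value as $[\![t]\!]^I_\theta$.

### 4.2 Finitely many definitions can be satisfied

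For each definition $u\equiv t$ and each symbol $s=\theta u$, the *equation of $s$* is the following condition on a table $I$:

$$I(s)=F_s(I),\qquad\text{where}\quad F_s(I)=\begin{cases}[\![t]\!]^I_\theta&\text{if $s$ is a constant instance,}\\[2pt] \big([\![t]\!]^I_\theta\big)^{-1}(1)&\text{if $s$ is a type.}\end{cases}$$

This is unambiguous. By (O), $s$ determines the definition. It also determines $\theta$ on the type variables of $u$, which include those of $t$.

**Lemma 2.** *Every finite set of equations has a solution.*

*Proof.* Write $s>s'$ if there is a nonempty path from $s$ to $s'$ in the dependency graph. By (A), this is a strict partial order.

We claim that $F_s(I)$ depends only on entries $I(s')$ with $s'<s$. Let $s=\theta u$ with $u\equiv t$, and consider the entries listed in (L). Each constant instance there is $\theta v$ for some $v\in\operatorname{dep}(t)$, so it is one edge away from $s$. Each leaf there is a leaf of $\theta v$ for some type $v\in\operatorname{dep}(t)$. It is therefore reached by the edge $s\rightsquigarrow\theta v$, followed by zero or more edges that split function types. This proves the claim.

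List the symbols of the given equations as $s_1,\dots,s_n$, without repetition, so that $s_j<s_i$ implies $j<i$. Start from any table $I$ and perform

$$I(s_i):=F_{s_i}(I)\qquad\text{for }i=1,\dots,n.$$

Neither step $i$ nor any later step changes an entry on which $F_{s_i}$ depends, and no later step changes $I(s_i)$. So the final table satisfies all $n$ equations. ∎

### 4.3 A theorem needs only finitely many definitions

Say that a property holds for *almost all* tables if there is a finite set of equations all of whose solutions have the property. If finitely many properties each hold for almost all tables, so does their conjunction: take the union of the sets of equations.

A sequent $\Gamma\vdash p$ *holds at* $(I,\theta)$ if every valuation giving all members of $\Gamma$ the value $1$ gives $p$ the value $1$. It is *valid* if, for each $\theta$, it holds at $(I,\theta)$ for almost all $I$. The finite set of equations may depend on $\theta$.

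**Lemma 3.** *The initial sequents other than axioms are valid, and the rules preserve validity.*

*Proof.* Fix $I$. For a substitution $S$ with type part $\delta$, put $\xi_S(x)=[\![Sx]\!]_{\theta,\xi}$. This is a valuation for $(I,\theta\delta)$, where $\theta\delta$ means $\delta$ followed by $\theta$. We claim that

$$[\![St]\!]_{\theta,\xi}=[\![t]\!]_{\theta\delta,\,\xi_S}.\tag{1}$$

Use induction on $t$, for all $S$ and $\xi$. Variables, constants and applications are immediate. For $S(\lambda x_\sigma.\,b)=\lambda y.\,S'b$, both sides are functions on $[\![\theta\delta\sigma]\!]$. At an argument $a$, the left side is $[\![b]\!]_{\theta\delta,\,(\xi[y\mapsto a])_{S'}}$ by induction, and the right side is $[\![b]\!]_{\theta\delta,\,\xi_S[x\mapsto a]}$. By the choice of $y$, these two valuations agree on the free variables of $b$. This proves (1). In particular, renaming bound variables does not change values.

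By (1), if the premise of INST holds at $(I,\theta\delta)$, its conclusion holds at $(I,\theta)$. So INST preserves validity.

The remaining cases are sound at each fixed $(I,\theta)$. This suffices because each has finitely many premises.

* The sequent $p\vdash p$ is trivial, and $\vdash(\lambda x.\,t)\,x=t$ holds because $\xi[x\mapsto\xi(x)]=\xi$.
* Reflexivity, TRANS, MK_COMB and EQ_MP are sound because $=$ denotes equality.
* For ANTISYM, take a valuation satisfying the hypotheses of the conclusion. If it makes $q$ true, it satisfies $\Gamma$ and so makes $p$ true. The converse is symmetric, so $p$ and $q$ have the same value.
* For ABS, if $\xi$ satisfies $\Gamma$, then so does every $\xi[x\mapsto a]$, since $x$ is not free in $\Gamma$. The two abstractions therefore agree at every argument. ∎

**Lemma 4.** *Every sequent derivable in $D$ is valid.*

*Proof.* By Lemma 3 it suffices to show that the axioms are valid. We take them in the order of their introduction. By induction and Lemma 3, the sequent whose derivation an update requires is already valid.

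*Constant specification.* Let $u\equiv t$ be any constant definition, of type $\sigma$. If $I$ satisfies the equation of $\theta u$, then $I(\theta u)=[\![t]\!]^I_\theta$. This value lies in $[\![\theta\sigma]\!]$, so $\downarrow$ leaves it unchanged and $[\![\theta u]\!]=[\![t]\!]^I_\theta$. Hence $\vdash u=t$ is valid.

Now apply INST to the sequent required by the specification. Since the $t_i$ are closed, we find that

$$u_1=t_1,\ \dots,\ u_n=t_n\vdash p[u_1/x_1,\dots,u_n/x_n]$$

is valid. Its finitely many hypotheses are valid. So its conclusion, the new axiom, is valid.

*Type definition* $\tau\equiv P$, where $P:\sigma\to\mathsf{bool}$. Fix $\theta$. For almost all $I$, the sequent $\vdash P\,w$ holds at $(I,\theta)$ and $I$ satisfies the equation of $\theta\tau$. For such an $I$, put

$$B=[\![\theta\sigma]\!],\qquad A=\big([\![P]\!]^I_\theta\big)^{-1}(1)\subseteq B.$$

The set $A$ is nonempty, since it contains the value of $w$ under any valuation. Hence $[\![\theta\tau]\!]=I(\theta\tau)=A$. It follows that $\mathsf{rep}$ denotes the inclusion $A\to B$, and $\mathsf{abs}$ denotes a map $B\to A$ fixing each element of $A$. Thus $\mathsf{abs}(\mathsf{rep}\,a)=a$ for $a\in A$, and for $r\in B$ we have $\mathsf{rep}(\mathsf{abs}\,r)=r$ exactly when $r\in A$. These are the two axioms.

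*The three logical axioms.* The axiom $(\lambda x.\,f\,x)=f$ holds at every $(I,\theta)$.

We showed above that every constant definition is valid as an equation. Reading the initial definitions in order, each ground instance of a connective or quantifier therefore has its usual meaning for almost all $I$. For $\wedge$, note that two pairs of truth values are equal exactly when all binary Boolean functions agree on them. For $\exists$, consider $q=0$ and $q=1$. The other displayed definitions are immediate, and those of $\mathsf{OneOne}$ and $\mathsf{Onto}$ then have their usual meanings too.

For fixed $\theta$, each of the two remaining axioms involves finitely many such instances. The choice axiom thus holds for almost all $I$ by the meaning of $@$. The infinity axiom does too, because the infinite set $N$ has an injective, non-surjective self-map, by choice in the metalanguage. ∎

### 4.4 Proof of Theorem 2

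Every update adds only well-formed declarations and axioms, so the theory of $D$ is well formed and reflexivity gives $\vdash x_{\mathsf{bool}}=x_{\mathsf{bool}}$.

Suppose $\vdash x_{\mathsf{bool}}=y_{\mathsf{bool}}$ were derivable, and let $\theta$ send every type variable to $\mathsf{bool}$. By Lemma 4, the sequent holds at $(I,\theta)$ for every solution $I$ of some finite set of equations. By Lemma 2, such a solution exists. But a valuation with $\xi(x_{\mathsf{bool}})=0$ and $\xi(y_{\mathsf{bool}})=1$ refutes the sequent. This contradiction proves Theorem 2, and with it Theorem 1. ∎

## 5. What termination adds

This section is not needed for consistency. By a *standard model* we mean a model in the sense of [1]: an interpretation of the ground symbols, with nonempty types, two truth values, full function spaces and true equality, in which every axiom holds under every $\theta$.

**With termination, a standard model exists.** This result of [1] is easily recovered. If the overloading specifications of $D$ passed (T), the order $<$ is well founded by Lemma 1. Define a table $I$ by recursion along it. If $s$ has no equation, put $I(s)=\emptyset$. Otherwise put $I(s)=F_s(I_{<s})$, where $I_{<s}$ agrees with $I$ below $s$ and is $\emptyset$ elsewhere. Since $F_s$ reads only entries below $s$, the table $I$ solves all the equations. By Lemma 4, every derivable sequent holds at $(I,\theta)$ for every $\theta$.

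**With acyclicity alone, there may be none.** Construct the type $\mathsf{nat}$ from $\mathsf{ind}$ in the usual way, without overloading, so that Peano's axioms, including induction, are theorems. Declare $d:\alpha\to\mathsf{nat}$. Overload it as follows, taking the defining equation as the axiom:

$$d_{\alpha\to\mathsf{nat}}\equiv\lambda x_\alpha.\ \mathsf{Suc}\big(d_{(\alpha\to\alpha)\to\mathsf{nat}}\,(\lambda y_\alpha.\,y)\big).$$

Before this update, (O) and (A) hold by Lemma 1. Condition (O) persists because $d$ has only one definition. A new cycle would pass through an instance of $d$. But every edge into an instance of $d$ comes from an instance of $d$ with a strictly smaller type, so there is no such cycle. By Theorem 2, the context is consistent.

In a standard model, Peano's axioms force $\mathsf{nat}$ to denote a copy of $\mathbb N$. Put $\sigma_0=\mathsf{bool}$ and $\sigma_{j+1}=\sigma_j\to\sigma_j$. The new axiom makes each $d_{\sigma_j\to\mathsf{nat}}$ a constant function, whose values $n_j$ satisfy $n_j=n_{j+1}+1$ for all $j$. This is impossible in $\mathbb N$.

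So Theorem 2 covers strictly more contexts than Theorem 1, and it cannot be proved by constructing a standard model. Note that (A) forbids only paths returning to the very same ground symbol. The cyclicity checkers of [4, 8] are designed to ensure termination, so they would not accept this example.
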